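\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\pball}{\mathfrak{B}}
\newcommand{\ep}{\epsilon}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\dist}{\mathrm{dist}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\title{A short proof of the volume estimates for the singular sets of mean curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sharp volume estimate of Fang and Li for the quantitative singular strata of a mean-convex mean curvature flow. The neck decomposition of the original argument is replaced by a linear projection and a count of the points in its fibers.
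\end{abstract}

\section{Introduction}

Hypersurfaces $M_t\subset\R^{n+1}$ move by mean curvature if their normal velocity is the mean curvature vector $\mathbf H$. A closed hypersurface becomes singular in finite time, and the level set flow of Evans--Spruck \cite{ES91} and Chen--Giga--Goto \cite{CGG91} continues the evolution past the singularities.

Suppose that $M_0$ is smooth, closed and mean-convex. White \cite{Whi00,Whi03,Whi15} showed that the spacetime singular set $\MS$ has parabolic Hausdorff dimension at most $n-1$, and that its tangent flows are shrinking cylinders $\R^k\times S^{n-k}$ of multiplicity one. Haslhofer and Kleiner \cite{HK17} rebuilt this theory on the noncollapsing estimate of \cite{SW09,And12}. Colding and Minicozzi proved a {\L}ojasiewicz inequality which makes the axis $\R^k$ unique \cite{CM15}. They deduced that the stratum $\MS^j$, where $k\le j$, is rectifiable \cite{CM16}.

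Uniform bounds call for a quantitative version of $\MS^j$. We use that of Fang and Li \cite{FL25}. In it, a point is $(k,\ep,\rho)$-cylindrical if the flow around it is $\ep$-close, at scale $\rho$, to a shrinking cylinder with a $k$-dimensional axis; see Definition \ref{def:cyl}.

\begin{defn}\label{def:strata}
Let $j\in\{0,\dots,n-1\}$, $\ep>0$ and $r\in(0,1)$. The set $\MS^j_{\ep,r}$ consists of those points of the flow which are not $(k,\ep,\rho)$-cylindrical for any $k>j$ and any $\rho\in[r,1)$. We put $\MS^j_\ep:=\bigcap_{0<r<1}\MS^j_{\ep,r}$.
\end{defn}

For their closely related strata, Cheeger, Haslhofer and Naber \cite{CHN13} bounded the volume of the $r$-neighborhood by $C_\gamma r^{n+3-j-\gamma}$ for every $\gamma>0$. The main theorem of \cite{FL25} has no loss in the exponent. Our purpose is to give a simpler proof of it.

\begin{thm}[Fang--Li]\label{thm:main}
Let $M_0\subset\R^{n+1}$ be a smooth, closed, mean-convex, $\alpha$-noncollapsed hypersurface with entropy $\lambda(M_0)\le\Lambda$, and let $\MM$ be its level set flow. For each $\ep>0$ there is $C=C(n,\alpha,\Lambda,\ep)$ such that
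\begin{equation}\label{eq:main1}
\vol\big(\pball_r(\MS^j_{\ep,r})\cap\pball(X_0,1)\big)\le Cr^{n+3-j}
\end{equation}
and
\begin{equation}\label{eq:main2}
\mathscr H^j_P\big(\MS^j_\ep\cap\pball(X_0,1)\big)\le C
\end{equation}
for all $j\in\{0,\dots,n-1\}$, all $r\in(0,1)$ and all $X_0=(x_0,t_0)$ with $t_0>2$.
\end{thm}

Balls, neighborhoods and measures are parabolic; see subsection \ref{sub:notation}. For small $\ep$, the bound \eqref{eq:main2} with $j=n-1$ controls the whole singular set \cite[Corollary 1.3]{FL25}.

The proof in \cite{FL25} adapts the neck decomposition of Jiang--Naber \cite{JN21} and Cheeger--Jiang--Naber \cite{CJN21}. It constructs neck regions, proves that their packing measures are Ahlfors regular, and runs several nested covering iterations over five types of balls. The proof below needs none of this, and has two steps.

The first step (Theorem \ref{thm:flat}) concerns one point $X$ of the stratum at a time. At all but a bounded number $N$ of scales, the stratum near $X$ lies close to the axis of a cylinder of dimension at most $j$. By the {\L}ojasiewicz inequality, only one axis of each dimension occurs at $X$, up to a small error.

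The second step (Theorem \ref{thm:cover}) is elementary. One of finitely many fixed projections onto $j$-planes is uniformly injective on all the axes of $X$. Hence $X$ can see other points of its own fiber only at its $N$ exceptional scales. But a set in which every point sees the others at no more than $N$ scales has at most $C(n)^N$ elements. At resolution $r$ there are about $r^{-j}$ fibers, and the theorem follows. We never need to know where the exceptional scales are, or to compare the axes at different points.

We quote three results, all of which \cite{FL25} also uses: Huisken's monotonicity formula, the compactness theorem for noncollapsed flows, and the {\L}ojasiewicz inequality of \cite{CM15}. No result of \cite{FL25} is assumed. Several of the ideas have earlier sources.
\begin{itemize}
\item Bounding the number of exceptional scales by monotonicity is the device of \cite{CN13,CHN13}.
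\item Control of the tilt of the axis by the {\L}ojasiewicz inequality appears in \cite{CM16,GH20,CM25,HJ25} and in \cite[Theorem 3.2]{FL25}. We shorten that argument by using a weak distance between Gaussian measures, in the spirit of \cite{Sch14}, and a desingularizing function as in \cite{Kur98}.
\item Counting the scales at which a projection degenerates is familiar in quantitative rectifiability \cite{Jon88,DS93,MO18}.
\end{itemize}
What we add is the observation that this count, together with the control of the axes, already gives the sharp estimate.

Section 2 fixes notation and states the three quoted results. Sections 3 and 4 carry out the two steps, and Section 5 combines them.

\section{Preliminaries}

Throughout, $\MM=\{(x,t)\mid x\in M_t,\ t\ge0\}$ is a flow as in Theorem \ref{thm:main}.

\subsection{Notations and conventions}\label{sub:notation}

Spacetime $\R^{n+1,1}=\R^{n+1}\times\R$ carries the metric
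\[
\|(x,t)-(y,t')\|=\max\{|x-y|,|t-t'|^{1/2}\}.
\]
For this metric, $\pball(X,\rho)$ and $\overline\pball(X,\rho)$ are the open and closed balls, $\pball_\rho(E)$ is the open $\rho$-neighborhood of $E$, and $\mathscr H^j_P$ is Hausdorff measure. We write $\vol=\mathscr H_P^{n+3}$, so that a ball of radius $\rho$ has volume $c(n)\rho^{n+3}$. We work with the scales
\[
\rho_i:=e^{-i/2},\qquad i\in\mathbb Z.
\]

A linear subspace $V\subset\R^{n+1}$ is identified with $V\times\{0\}\subset\R^{n+1,1}$. The distance $|V-W|$ between two subspaces is the operator norm of the difference of their orthogonal projections. If $\dim V=k\le n$, the cylinder with axis $V$ is
\[
\CC_V:=\{z\in\R^{n+1}\mid \dist(z,V)=\sqrt{2(n-k)}\}.
\]
For $k=n$ this is the hyperplane $V$.

The Gaussian measure of a hypersurface $\Sigma$ is $(4\pi)^{-n/2}e^{-|z|^2/4}\,\mathscr H^n\llcorner\Sigma$, and its total mass is $F(\Sigma)$. The entropy $\lambda(\Sigma)$ is the supremum of $F$ over all translates and dilates of $\Sigma$. We denote the Gaussian measure of $\CC_V$ by $\nu_V$, and its mass by $\Theta_k$, where $k=\dim V$. Finite measures are compared in the metric
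\[
d(\nu,\nu'):=\sup\Big\{\int f\,d\nu-\int f\,d\nu'\ \Big|\ f\in C^1(\R^{n+1}),\ |f|\le1,\ |\nabla f|\le1\Big\}.
\]

\subsection{Integral Brakke flows}

The measures $\mathscr H^n\llcorner M_t$ form an integral Brakke flow with support $\MM$ \cite{Whi00}. For $X=(x,t)\in\MM$ and $e^{-s}<t$, the rescaled flow at $X$ is
\[
\Sigma_s:=e^{s/2}(M_{t-e^{-s}}-x).
\]
Let $\nu_s$ be the Gaussian measure of $\Sigma_s$, and put $F_X(s):=F(\Sigma_s)$ and $\phi:=\mathbf H+z^\perp/2$. We use Huisken's monotonicity formula (\cite{Hui90}, \cite[Lemma 7]{Ilm95}) in its weighted form: for $a\le b$ and nonnegative $f\in C^1(\R^{n+1})$,
\begin{equation}\label{eq:mono}
\int f\,d\nu_b-\int f\,d\nu_a\le\int_a^b\!\!\int\big(\langle\nabla f,\phi\rangle-f|\phi|^2\big)\,d\nu_s\,ds.
\end{equation}
This is Brakke's inequality for the product of the rescaled weight $f$ and the backward heat kernel. It implies that $F_X$ is nonincreasing and that $\lambda(M_t)\le\Lambda$ for all $t$. The Gaussian density is at least one on the support of the flow, so
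\begin{equation}\label{eq:range}
1\le F_X\le\Lambda .
\end{equation}

We will also need the estimate
\begin{equation}\label{eq:step}
d(\nu_a,\nu_{a+1})\le2\sqrt{\Lambda D},\qquad\text{where } D=F_X(a)-F_X(a+1).
\end{equation}
To prove it, first take the weight $1$ in \eqref{eq:mono} to get $\int_a^{a+1}\!\int|\phi|^2\,d\nu_s\,ds\le D$. Then take the weights $1\pm f$, where $|f|\le 1$ and $|\nabla f|\le1$. By the Cauchy--Schwarz inequality,
\[
\pm\Big(\int f\,d\nu_{a+1}-\int f\,d\nu_a\Big)\le D+\int_a^{a+1}\!\!\int|\phi|\,d\nu_s\,ds\le D+\sqrt{\Lambda D}\le 2\sqrt{\Lambda D}.
\]

\subsection{Level set flow from a mean-convex hypersurface}

A mean-convex hypersurface is $\alpha$-noncollapsed if at each of its points it has an interior and an exterior tangent ball of radius $\alpha/H$. The level set flow preserves this condition \cite[Theorem 1.5]{HK17}. The global convergence theorem and the structure theorem for ancient flows \cite[Theorems 1.10 and 1.11]{HK17} give the following.

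\begin{thm}[Compactness]\label{thm:compact}
Consider a sequence of flows as in Theorem \ref{thm:main}, with $\alpha$ fixed, each translated in spacetime and parabolically dilated. Suppose that they all contain the spacetime origin and that their initial times tend to $-\infty$. Then a subsequence converges, smoothly and with multiplicity one on compact subsets of $\{t<0\}$, to a smooth mean curvature flow $\{M^\infty_t\}_{t<0}$. If the limit shrinks self-similarly about the origin, then $M^\infty_t=\sqrt{-t}\,\CC_V$ for a subspace $V$ with $\dim V\le n$.
\end{thm}

The entropy bound gives uniform area ratios. Hence Gaussian integrals pass to such limits, and the Gaussian measures of the time slices converge in the metric $d$.

\subsection{Quantitative cylindrical singularities}

We say that $\Sigma$ is \textbf{$\ep$-close} to $\CC_V$ if $\Sigma\cap B(0,\ep^{-1})$ is a graph over part of $\CC_V$ with $C^{[\ep^{-1}]}$-norm at most $\ep$.

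\begin{defn}[{\cite[Definition 2.6]{FL25}}]\label{def:cyl}
Let $k\in\{0,\dots,n\}$. A point $(x,t)\in\MM$ is \textbf{$(k,\ep,\rho)$-cylindrical} if there is a $k$-dimensional subspace $V$ such that $\sigma^{-1}(M_{t-\sigma^2}-x)$ is $\ep$-close to $\CC_V$ for every $\sigma\in[\ep\rho,\ep^{-1}\rho]$.
\end{defn}

The last result we quote is \cite[Theorem 6.1]{CM15}, which applies to the Brakke flows considered here. It is stated with the absolute value on the left in \cite[Theorem 3.1]{CM25}, where the authors point out that this is what the original proof gives.

\begin{thm}[{\L}ojasiewicz inequality]\label{thm:loj}
There are $\eta_0>0$, $K<\infty$ and $\theta\in(\frac12,1)$, depending only on $n$ and $\Lambda$, with the following property. Let $\dim V=k<n$, and suppose that the rescaled flow $\Sigma_s$ at $X$ is $\eta_0$-close to $\CC_V$ for all $s\in[a-1,a+1]$. Then
\[
|F_X(a)-\Theta_k|^{2\theta}\le K\big(F_X(a-1)-F_X(a+1)\big).
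\]
\end{thm}

\section{Quantitative uniqueness of the axes}

In this section we fix $j$, $\ep$ and $r$, and set
\[
S:=\MS^j_{\ep,r}\cap\{t\ge1/2\}.
\]
For $X\in S$, the rescaled flow $\Sigma_s$ is defined for all $s\ge1$. Constants may depend on $n,\alpha,\Lambda,\ep$ and on the parameters displayed, but never on $\MM$ or $r$.

\begin{defn}[Good index]\label{def:good}
Let $L$ be a positive integer. An integer $i$ is \textbf{$L$-good} for $X\in S$ if
\[
i>L,\qquad \rho_{i+L}\ge r,\qquad F_X(i-L)-F_X(i+L)\le 1/L.
\]
\end{defn}

By monotonicity and \eqref{eq:range}, we have $\sum_{i>L}\big(F_X(i-L)-F_X(i+L)\big)\le2L\Lambda$. Therefore
\begin{equation}\label{eq:bad}
\#\{i\ge0\mid \rho_i\ge r\text{ and $i$ is not $L$-good for }X\}\le (L+1)+L+2L^2\Lambda\le 5L^2\Lambda.
\end{equation}

The first lemma describes the flow and the stratum at a good index. It plays the role of \cite[Proposition 2.7 and Lemma 4.6]{FL25}.

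\begin{lem}\label{lem:good}
For every $\delta>0$ there is $L(\delta)$ with the following property. If $L\ge L(\delta)$ and $i$ is $L$-good for $X\in S$, then there is a subspace $V$ with $\dim V\le j$ such that
\begin{enumerate}[label=(\alph*)]
\item $\Sigma_s$ is $\delta$-close to $\CC_V$ for $|s-i|\le1$, and $d(\nu_i,\nu_V)\le\delta$;
\item $S\cap\overline\pball(X,\rho_i)\subset\pball_{\delta\rho_i}(X+V)$.
\end{enumerate}
\end{lem}

\begin{proof}
Otherwise there are counterexamples $(\MM_L,r_L,X_L,i_L)$ along a sequence $L\to\infty$. Move $X_L$ to the origin and dilate parabolically by $1/\rho_{i_L}$. The new flows start before time $-e^L/2$, so Theorem \ref{thm:compact} provides a subsequential limit $\{M_t^\infty\}_{t<0}$. Since $i_L$ is $L$-good, $F(M^\infty_t/\sqrt{-t})$ does not depend on $t$. By the monotonicity formula the limit is self-similar, so $M^\infty_t=\sqrt{-t}\,\CC_V$ for some $V$. Let $k=\dim V$.

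For large $L$, the point $X_L$ is $(k,\ep,\rho_{i_L})$-cylindrical, and $\rho_{i_L}\in[r_L,1)$. Hence $k\le j$ by Definition \ref{def:strata}. Moreover, (a) holds for this $V$ when $L$ is large, so (b) must fail. After passing to a subsequence, we obtain points $Y_L\in\MS^j_{\ep,r_L}(\MM_L)$ whose rescaled images converge to a point $(y,t)\notin V\times\{0\}$. We rule this out in two cases.

\textbf{Case 1}: $t<0$. The flows converge smoothly near $(y,t)$, which is a smooth point of the limit. At a sufficiently small fixed scale $\sigma\in(0,1)$, they are therefore as close as we like to the tangent plane of $M_t^\infty$ at $y$. So $Y_L$ is $(n,\ep,\sigma\rho_{i_L})$-cylindrical for all large $L$. But $1>\sigma\rho_{i_L}\ge\sigma e^{L/2}r_L\ge r_L$ for large $L$, which contradicts $Y_L\in\MS^j_{\ep,r_L}(\MM_L)$.

\textbf{Case 2}: $t\ge0$. Fix $\tau>0$. Evaluate the inequality $F_{Y_L}\ge1$ on the slice of rescaled time $-\tau$, and let $L\to\infty$. Integrating out the directions of $V$, we find
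\begin{align*}
1&\le(4\pi(t+\tau))^{-n/2}\int_{\sqrt\tau\,\CC_V}e^{-\frac{|z-y|^2}{4(t+\tau)}}\,d\mathscr H^n(z)\\
&\le C(n)\Big(\frac{\tau}{t+\tau}\Big)^{\frac{n-k}2}\exp\Big(-\frac{(\dist(y,V)-\sqrt{2n\tau})_+^2}{4(t+\tau)}\Big).
\end{align*}
We have $k<n$, and either $t>0$ or $y\notin V$. So the right side tends to $0$ as $\tau\to0$, a contradiction.
\end{proof}

Put $L_0:=L(\eta_0)$, where $\eta_0$ is given by Theorem \ref{thm:loj}. The next lemma says that the rescaled flow hardly moves along a run of good indices on which $F_X$ is nearly constant, however long the run is.

\begin{lem}\label{lem:length}
Let $X\in S$, and let $a\le b$ be integers such that every integer in $[a,b]$ is $L_0$-good for $X$. Then
\[
d(\nu_a,\nu_b)\le C(n,\Lambda)\big(F_X(a-1)-F_X(b+1)\big)^{1-\theta}.
\]
\end{lem}

\begin{proof}
Let $g(\xi):=\min_{k<n}|\xi-\Theta_k|$. For an integer $i\in[a,b]$, consider the interval $I_i:=[F_X(i+1),F_X(i-1)]$, and let $D_i\le1$ be its length. By Lemma \ref{lem:good}(a) and Theorem \ref{thm:loj}, every $\xi\in I_i$ satisfies
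\[
g(\xi)\le g(F_X(i))+D_i\le(KD_i)^{\frac1{2\theta}}+D_i\le CD_i^{\frac1{2\theta}}.
\]
Thus $g^\theta\le C\sqrt{D_i}$ on $I_i$, and consequently $\sqrt{D_i}\le C\int_{I_i}g^{-\theta}\,d\xi$. Almost every $\xi$ lies in at most two of the intervals $I_i$. By \eqref{eq:step},
\[
d(\nu_a,\nu_b)\le2\sqrt\Lambda\sum_{i=a}^b\sqrt{D_i}\le C\int_{F_X(b+1)}^{F_X(a-1)}g^{-\theta}\,d\xi .
\]
Finally, $g^{-\theta}\le\sum_{k<n}|\xi-\Theta_k|^{-\theta}$. Since $\theta<1$, each term has integral at most $C\omega^{1-\theta}$ over any interval of length $\omega$.
\end{proof}

The following definition records all that we need to know about the stratum. Note that the property passes to subsets.

\begin{defn}[Flat set]\label{def:flat}
A set $E\subset\R^{n+1,1}$ is \textbf{$(j,\eta,N)$-flat above scale $r$} if each $X\in E$ has subspaces $V_0,\dots,V_j$, with $\dim V_k=k$, such that
\begin{equation}\label{eq:flat}
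E\cap\overline\pball(X,\rho_i)\subset\bigcup_{k=0}^j\pball_{\eta\rho_i}(X+V_k)
\end{equation}
for all integers $i\ge0$ with $\rho_i\ge r$, with at most $N$ exceptions. Both the subspaces and the exceptional indices may depend on $X$.
\end{defn}

\begin{thm}[Flatness of the stratum]\label{thm:flat}
For every $\eta>0$ there is $N=N(n,\alpha,\Lambda,\ep,\eta)$ such that $S$ is $(j,\eta,N)$-flat above scale $r$.
\end{thm}

\begin{proof}
Let $\delta\le\min\{\eta/2,1/(4L_0)\}$ be a small constant to be chosen, and fix an integer $L\ge\max\{L(\delta),1/\delta\}$. In particular, $L\ge L_0$. Let $X\in S$. For each $L$-good index $i$, let $W_i$ be the subspace given by Lemma \ref{lem:good}.

Suppose that $a<b$ are $L$-good and that $\dim W_a=\dim W_b=k$. By Lemma \ref{lem:good}(a), both $F_X(a)$ and $F_X(b)$ are within $\delta$ of $\Theta_k$. Hence
\[
F_X(a-L)-F_X(b+L)\le 2\delta+2/L\le4\delta\le1/L_0 .
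\]
It follows that every integer in $[a,b]$ is $L_0$-good. Lemmas \ref{lem:good}(a) and \ref{lem:length} now give
\[
d(\nu_{W_a},\nu_{W_b})\le2\delta+C(n,\Lambda)\,\delta^{1-\theta}.
\]
The map $W\mapsto\nu_W$ is continuous and injective on the compact Grassmannian of $k$-planes, so its inverse is uniformly continuous. We can therefore choose $\delta$, independently of $X$, $a$ and $b$, so that $|W_a-W_b|\le\eta/2$.

For each $k\le j$, let $V_k$ be any one of the subspaces $W_i$ of dimension $k$, or an arbitrary $k$-plane if there is none. Every $W_i$ is then within $\eta/2$ of some $V_k$. Since $\delta\le\eta/2$, Lemma \ref{lem:good}(b) yields \eqref{eq:flat} for $E=S$ and every $L$-good $i$. By \eqref{eq:bad}, we may take $N=\lceil5L^2\Lambda\rceil$.
\end{proof}

\section{Covering theorem}

This section does not involve the flow. The \textbf{level} of a pair of distinct points $X,Y\in\R^{n+1,1}$ is the integer $i$ with
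\[
\rho_{i+1}<\|X-Y\|\le\rho_i .
\]
Two distances with the same level differ by a factor less than $e^{1/2}<2$. Fix $A=A(n)$ such that every bounded set in $\R^{n+1,1}$, of diameter $\ell$ say, can be partitioned into at most $A$ sets of diameter at most $\ell/4$.

\begin{lem}[Counting]\label{lem:count}
Let $Z\subset\R^{n+1,1}$ be finite. Suppose that for each $X\in Z$, the pairs $(X,Y)$ with $Y\in Z\setminus\{X\}$ have at most $N$ different levels. Then $\#Z\le A^N$.
\end{lem}

\begin{proof}
We use induction on $N$. If $N=0$, then $\#Z\le1$. Otherwise we may assume that $Z$ has diameter $\ell>0$. Partition $Z$ into at most $A$ pieces of diameter at most $\ell/4$. Each $X\in Z$ is at distance at least $\ell/2$ from some $Y\in Z$, and the level of $(X,Y)$ does not occur within the piece containing $X$. So each piece satisfies the hypothesis with $N-1$ in place of $N$, and has at most $A^{N-1}$ points.
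\end{proof}

\begin{lem}[Projections]\label{lem:proj}
For $j\le n-1$ there are $c=c(n)\in(0,1]$ and a finite set $\mathcal P$ of orthogonal projections of $\R^{n+1}$ onto $j$-planes, depending only on $n$ and $j$, with the following property. For any subspaces $V_0,\dots,V_j$ with $\dim V_k=k$, some $\pi\in\mathcal P$ satisfies
\begin{equation}\label{eq:proj}
|\pi v|\ge c|v|\qquad\text{for all }v\in V_0\cup\dots\cup V_j .
\end{equation}
\end{lem}

\begin{proof}
Fix a tuple $(V_0,\dots,V_j)$. A generic subspace of codimension $j$ meets each $V_k$ only at the origin. The orthogonal projection with this kernel satisfies \eqref{eq:proj} for some $c>0$. With $c/2$ in place of $c$, it does so for all nearby tuples. The space of tuples is compact, so finitely many such neighborhoods cover it.
\end{proof}

A set is called $r$-separated if its points have mutual distances at least $r$.

\begin{thm}[Covering theorem]\label{thm:cover}
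Let $\eta=c/8$, where $c=c(n)$ is given by Lemma \ref{lem:proj}, and let $r\in(0,1)$. Suppose that $E\subset\R^{n+1,1}$ is $r$-separated, has diameter at most $1$, and is $(j,\eta,N)$-flat above scale $r$. Then
\[
\#E\le C(n)A^Nr^{-j}.
\]
\end{thm}

\begin{proof}
For each $X\in E$, choose $\pi_X\in\mathcal P$ satisfying \eqref{eq:proj} for the subspaces attached to $X$ in Definition \ref{def:flat}. We extend the projections to spacetime by $\pi(x,t):=\pi x$. They remain linear and $1$-Lipschitz.

Let $X,Y\in E$ be distinct, and let $i$ be their level. Then $i\ge0$ and $\rho_i\ge r$. Suppose that $i$ is not exceptional for $X$. By \eqref{eq:flat}, there is $v\in V_0\cup\dots\cup V_j$ with $\|Y-X-v\|<\eta\rho_i$. Since $\|Y-X\|>\rho_i/2$, we have $|v|\ge(\frac12-\eta)\rho_i$. Therefore
\begin{equation}\label{eq:apart}
|\pi_XY-\pi_XX|\ge c\Big(\frac12-\eta\Big)\rho_i-\eta\rho_i\ge\frac c4\rho_i\ge\frac c4r .
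\end{equation}

For each $\pi\in\mathcal P$, the set $\pi(E)$ lies in a $j$-plane and has diameter at most $1$. Partition it into at most $C(n)r^{-j}$ cells of diameter less than $cr/4$. Now sort the points $X\in E$ into groups, according to the projection $\pi_X$ and the cell that contains $\pi_XX$. There are at most $C(n)r^{-j}$ groups.

If $X\ne Y$ belong to the same group, then \eqref{eq:apart} fails, so their level is one of the at most $N$ exceptional indices of $X$. By Lemma \ref{lem:count}, each group has at most $A^N$ points.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Take $\eta=\eta(n)$ from Theorem \ref{thm:cover}, and then $N=N(n,\alpha,\Lambda,\ep)$ from Theorem \ref{thm:flat}. For $r\ge1/2$, the estimate \eqref{eq:main1} holds because its left side is at most $\vol(\pball(X_0,1))$. So let $r<1/2$, and put
\[
S':=\MS^j_{\ep,r}\cap\pball_r\big(\pball(X_0,1)\big).
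\]
Every point of $S'$ has time greater than $t_0-1-r^2>1/2$. By Theorem \ref{thm:flat}, $S'$ is $(j,\eta,N)$-flat above scale $r$.

Let $E$ be a maximal $r$-separated subset of $S'$. Its diameter is at most $4$, so it splits into at most $A$ sets of diameter at most $1$. Applying Theorem \ref{thm:cover} to each of them gives
\[
\#E\le Cr^{-j},\qquad C=C(n)A^{N+1}.
\]
By maximality, the balls $\pball(X,r)$ with $X\in E$ cover $S'$. Hence
\[
\pball_r(\MS^j_{\ep,r})\cap\pball(X_0,1)\subset\pball_r(S')\subset\bigcup_{X\in E}\pball(X,2r),
\]
and comparing volumes proves \eqref{eq:main1}.

Finally, $\MS^j_\ep\cap\pball(X_0,1)\subset S'$ for every $r<1/2$. This set is thus covered by at most $Cr^{-j}$ balls of radius $r$, and letting $r\to0$ proves \eqref{eq:main2}. \qed

\end{document}
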